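\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbf R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\e}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\tU}{\tilde U}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\RE}{\operatorname{Re}}

\title[Sharp regularity for domains with parameter]
{Sharp regularity of Dirichlet and Neumann problems for domains with parameter}
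\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ga^\la$, $0\le\la\le1$, be bi-Lipschitz embeddings of the closure of a bounded domain $\Om\subset\rr^n$, and let $u^\la$ solve a Dirichlet or Neumann problem for the Laplacian on $\Ga^\la(\Om)$. Suppose that the embeddings and the data have H\"older orders $\max\{s,1\}$ and $s$, and that their $j$-th derivatives in $\la$ have orders $\rho$ and $\sigma$. We show that $\pd_\la^j(u^\la\circ\Ga^\la)$ has order $\min\{\sigma,\rho,\rho+s-1\}$, if this number is positive and not an integer. The order is optimal, and the derivative need not exist when $\rho+s\le1$. In particular, no regularity is lost when $\rho=\max\{s,1\}$, which answers a question of Bertrand and Gong. For the Dirichlet problem we impose no smoothness on the boundary. We only require that the problem without parameter be solvable in the H\"older spaces involved. The embeddings for which it is solvable form an open set, and the solution operator is real analytic on that set.
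\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\Om$ be a bounded domain in $\rr^n$, $n\ge2$. By an \emph{embedding} of $\ov\Om$ we mean a bi-Lipschitz map from $\ov\Om$ into $\rr^n$. Let $\Ga^\la$, $\la\in I=[0,1]$, be a family of embeddings and put $\Om^\la=\Ga^\la(\Om)$. We study the Dirichlet problem
\begin{equation}\label{dp}
\Delta u^\la=0\ \text{ on }\Om^\la,\qquad u^\la=f^\la\ \text{ on }\pd\Om^\la
\end{equation}
and the Neumann problem
\begin{equation}\label{np}
\Delta u^\la=0\ \text{ on }\Om^\la,\qquad \pd_\nu u^\la=g^\la\ \text{ on }\pd\Om^\la,\qquad u^\la(\Ga^\la(x_0))=0.
\end{equation}
For the second problem, and only for it, we assume that $\Om$ is a Lipschitz domain and we fix $x_0\in\pd\Om$. Our aim is to find the exact regularity of $U^\la=u^\la\circ\Ga^\la$.

We need some notation. Let $m\ge0$ be an integer and let $m<t\le m+1$. For a compact set $K$, let $\La^t(K)$ be the space of restrictions to $K$ of functions in $C^{m,t-m}(\rr^n)$, with the quotient norm. Thus $\La^1$ is the Lipschitz class. For non-integer $t$, let $\cD^t=\cD^t(\pd\Om)$ be the space of data that corresponds to solutions in $\La^t(\ov\Om)$. For the Dirichlet problem it is $\La^t(\pd\Om)$. For the Neumann problem it is a space of fluxes, defined in section~\ref{sec2}; when $t>1$ and $\pd\Om\in C^t$, it consists of the measures $g\,dS$ with $g\in\La^{t-1}(\pd\Om)$ and $\int g\,dS=0$. We write $F^\la$ for the datum pulled back to $\pd\Om$, that is, for $f^\la\circ\Ga^\la$ or $(\Ga^\la)^*(g^\la dS)$. Set
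$$
\La^{t,j}=C^j(I,\La^t),\qquad \cD^{t,j}=C^j(I,\cD^t).
$$
A domain is \emph{$t$-regular}, for whichever problem is under discussion, if each datum of class $\cD^t$ has a unique solution of class $\La^t$ up to the boundary. The following result applies to both problems.

\begin{thm}\label{main}
Let $0<\sigma\le s$ be non-integers, let $r=\max\{s,1\}$ and $0<\rho\le r$, and let $j\ge0$ be an integer. Suppose that
$$
\tau=\min\{\sigma,\ \rho,\ \rho+s-1\}
$$
is positive and not an integer, and that each $\Om^\la$ is $t$-regular for all non-integers $t\in[\tau,s]$. If
$$
\Ga\in\La^{r,0}(\ov\Om)\cap\La^{\rho,j}(\ov\Om),\qquad F\in\cD^{s,0}\cap\cD^{\sigma,j},
$$
then $U\in\La^{s,0}(\ov\Om)\cap\La^{\tau,j}(\ov\Om)$.
\end{thm}

The assumption on $\Om^\la$ holds automatically when $\pd\Om^\la$ is of class $C^{\max\{s,1+\e\}}$ for some $\e>0$ (Proposition~\ref{smooth}). For the Dirichlet problem with $s<1$, it reduces to $s$-regularity (Lemma~\ref{barrier}), which is necessary for the conclusion to hold for all data. In this case the theorem applies, for instance, to all convex domains, and to \emph{all} bounded simply connected planar domains when $s<1/2$.

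Bertrand and Gong \cite{BG} treated planar domains with $C^{k+1+\alpha}$ boundary, $0<\alpha<1$, in the spaces $\cC^{l+\alpha,j}=\bigcap_{i\le j}\La^{l-i+\alpha,i}$ with $j\le k$. In these spaces each derivative in $\la$ costs one derivative in the space variables. They asked whether the Dirichlet problem can be solved without this loss, that is, in their spaces $\cC_*^{l+\alpha,j}=\La^{l+\alpha,j}$. Part (i) below gives an affirmative answer in every dimension.

\begin{cor}\label{bg}
Let $\pd\Om\in C^{k+1+\alpha}$ with $k\geq0$ and $0<\alpha<1$. Let $0\le l\le k+1$ and $j\ge0$.
\begin{itemize}
\item[(i)] Let $\Ga\in\La^{k+1+\alpha,j}$. If $f\circ\Ga\in\La^{l+\alpha,j}$, the solution of \eqref{dp} satisfies $U\in\La^{l+\alpha,j}$. If $g\circ\Ga\in\La^{k+\alpha,j}$ and $\int g^\la dS=0$, the solution of \eqref{np} satisfies $U\in\La^{k+1+\alpha,j}$, and so does the solution normalized by $\int u^\la dS=0$.
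\item[(ii)] Let $j\le l$, the value $j=k+1$ being allowed. If $\Ga\in\cC^{k+1+\alpha,j}$ and $f\circ\Ga\in\cC^{l+\alpha,j}$, the solution of \eqref{dp} satisfies $U\in\cC^{l+\alpha,j}$.
\end{itemize}
\end{cor}

The case $\rho=r$ of Theorem~\ref{main} follows from a stronger statement. When $\Ga(\Om)$ is $s$-regular, let $P_\Ga$ be the operator that sends the pulled-back datum $F$ to $U=u\circ\Ga$.

\begin{thm}\label{anal}
Let $s>0$ be a non-integer and $r=\max\{s,1\}$. The embeddings $\Ga\in\La^r(\ov\Om)$ for which $\Ga(\Om)$ is $s$-regular form an open set. On this set the map $\Ga\mapsto P_\Ga\in\cL(\cD^s,\La^s(\ov\Om))$ is real analytic.
\end{thm}

Thus $P_\Ga$ is analytic wherever it is defined. When $\rho<1$, the velocity $\pd_\la\Ga^\la$ need not be Lipschitz, and Theorem~\ref{anal} no longer gives differentiability. The loss which then appears in Theorem~\ref{main} cannot be avoided, however smooth the domains are.

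\begin{thm}\label{sharp}
Let $\Om$ be the unit ball, let $j\ge1$, and let $0<\sigma\le s$ be non-integers and $0<\rho\le\max\{s,1\}$. In each of the following cases there are embeddings $\Ga\in\La^{\rho,j}\cap\bigcap_m\La^{m,0}$ with $\Om^\la=\Om$, and data $F\in\cD^{s,0}\cap\cD^{\sigma,j}$, with the stated property.
\begin{itemize}
\item[(i)] If $\tau>0$, then, for either problem, $U\notin\La^{t,j}$ for every $t>\tau$.
\item[(ii)] If $\rho+s\le1$, then, for the Dirichlet problem, $\la\mapsto U^\la(0)$ is not $j$ times differentiable at $\la=0$, although $F^\la$ is independent of $\la$ and $\Ga^\la$ is the identity near the origin.
\end{itemize}
\end{thm}

Let us discuss earlier work. For $s>1$ and boundaries of class $C^s$, analytic dependence on the domain is due to Lanza de Cristoforis \cite{La1,La2}. That case of Theorem~\ref{anal}, and with it Corollary~\ref{bg}(i) apart from $l=0$, is therefore essentially known. The spaces of \cite{BG} were used by Shi \cite{Sh} for oblique derivative problems. On Lipschitz domains, Barton \cite{Ba} proved that well-posedness for data of fractional smoothness is stable under small $L^\infty$ perturbations of the coefficients. Our Neumann series in weighted spaces, and our weak formulation of Neumann data, follow that scheme. For Lipschitz domains, see also \cite{FLZ} on stability of the $L^p$ Dirichlet problem and \cite{HDP} on shape holomorphy in Sobolev spaces.

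The $s$-regular domains for the Dirichlet problem, $s<1$, were characterized by Aikawa \cite{Ai}, and we use his test functions $|x-a|^s$. A domain is $s$-regular for some $s<1$ exactly when it satisfies the capacity density condition \cite{Ai,CHMPZ}. Under that condition, Ancona \cite{An} constructed strong barriers with some small exponent, and Hara \cite{Ha} applied them to Poisson equations. We need a barrier with the exact exponent $s$. The weighted H\"older spaces are those of Gilbarg and H\"ormander \cite{GH}, and the regularized change of variables is in the spirit of the Ne\v{c}as--Kenig--Stein map (see \cite{FLZ}). The inequality $\rho+s>1$ is Young's condition for Stieltjes integrals \cite{Yo}.

To our knowledge, Theorem~\ref{main} with $\rho<1$ is new even for the disc, and Theorem~\ref{sharp} and the extension of Theorem~\ref{anal} to arbitrary domains are also new. We do not treat positive integer values of $s$ or $\tau$, exterior domains, or the Neumann problem on domains rougher than bi-Lipschitz images of Lipschitz domains.

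The plan is as follows. Section~\ref{sec2} introduces the function spaces. In section~\ref{sec3} we solve inhomogeneous equations on a fixed domain. Section~\ref{sec4} reduces the problems on nearby domains to an operator equation, which is differentiated in section~\ref{sec5}. The theorems are proved in section~\ref{sec6}, where we also consider Riemann mappings and continuous data.

\section{H\"older spaces for domains with parameter}\label{sec2}

Throughout, $d(x)=\operatorname{dist}(x,\pd\Om)$, $B_R=B(0,R)$, and $\Phi$ is the fundamental solution with $\Delta\Phi=\delta_0$. Function spaces are complexified when we speak of holomorphic maps.

The spaces $\La^t(K)$ are Banach algebras. For $t\le1$ their norms are equivalent to the usual H\"older norms on $K$, taken with the Euclidean distance. By invariance of domain, an embedding $\Ga$ maps $\Om$ onto a domain with boundary $\Ga(\pd\Om)$. It changes the distance to the boundary by a bounded factor. If $\Ga\in\La^r(\ov\Om)$ with $r>1$, every extension of $\Ga$ of class $\La^r$ is a diffeomorphism near $\ov\Om$. Hence, for $r\ge1$, $t\le r$ and compact $K\subset\ov\Om$, composition with $\Ga$ is an isomorphism from $\La^t(\Ga(K))$ onto $\La^t(K)$.

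For $a\in\rr$ and $\kappa>0$, let $W^a_\kappa$ be the space of functions $w$ on $\Om$ with finite norm
$$
\sup_{x\in\Om}\ d(x)^{-a}\,\bigl\|w(x+d(x)\,\cdot\,)\bigr\|_{\La^\kappa(\ov B_{1/2})}.
$$
By a covering argument, the radius $1/8$ gives an equivalent norm. We have the continuous inclusions
$$
W^a_\kappa\cdot W^b_\kappa\subset W^{a+b}_\kappa,\qquad \nabla W^a_{\kappa+1}\subset W^{a-1}_\kappa,\qquad W^a_\kappa\subset W^b_\kappa\quad(b\le a).
$$
Also, with equivalent norms,
\begin{equation}\label{zero}
W^t_t=\{w\in\La^t(\ov\Om)\colon w|_{\pd\Om}=0\},\qquad 0<t\le1.
\end{equation}
Indeed, if $|x-y|\le d(x)/2$ we use the local norm, and otherwise $d(x),d(y)\le3|x-y|$.

We define spaces $X^t$ of functions and $Y^t$ of vector fields by
\begin{align*}
Y^t&=(W^{t-1}_{3/2})^n,& X^t&=\{w\in\La^t(\ov\Om)\colon\nabla w\in Y^t\}, &&0<t\le1,\\
Y^t&=\La^{t-1}(\ov\Om)^n,& X^t&=\La^t(\ov\Om), &&t>1.
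\end{align*}
By the interior estimates, the norms of $X^t$ and $\La^t(\ov\Om)$ are equivalent on harmonic functions. Let $E$ be Whitney's extension operator from $\pd\Om$ (\cite{St}, Chapter VI, \S2). It is linear and independent of $t$, and for $0<t\le1$ and $k\geq1$ it satisfies
\begin{equation}\label{whit}
\|Ef\|_{\La^t(\ov\Om)}\le C\|f\|_{\La^t(\pd\Om)},\qquad |\nabla^kEf|\le C_k\,d^{\,t-k}\|f\|_{\La^t(\pd\Om)}.
\end{equation}

We now define Neumann data. Let $\Om$ be a Lipschitz domain, or the image of one under an embedding. For $0<t<1$, $x\in\Om$ and $R>0$ we have
\begin{gather}
\int_{\Om\cap B(x,R)}d^{\,t-1}\,dy\le CR^{n+t-1},\qquad
\int_{\Om\setminus B(x,R)}\frac{d(y)^{t-1}}{|x-y|^n}\,dy\le CR^{t-1},\label{int}\\
\|w-w(x_0)\|_{\La^t(\ov\Om)}\le C\sup d^{\,1-t}|\nabla w|.\label{hl}
\end{gather}
These are standard for Lipschitz domains, the last being the Hardy--Littlewood lemma, and they are preserved by embeddings. Consider vector fields $G$ with $\dv G=0$ in $\Om$ such that $d^{\,1-t}G\in L^\infty$ if $t<1$, and $G\in\La^{t-1}(\ov\Om)$ if $t>1$. The \emph{flux} of $G$ is the functional
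$$
\langle F,\phi\rangle=\int_\Om G\cdot\nabla\phi\,dx,\qquad\phi\in\La^1(\ov\Om).
$$
It depends only on $\phi|_{\pd\Om}$, as one sees by replacing a function $\phi$ that vanishes on $\pd\Om$ with $(|\phi|-\e)_+\operatorname{sgn}\phi$. Let $\cD^t$ be the Banach space of these fluxes, with the quotient norm. A harmonic function $u\in\La^t(\ov\Om)$ has Neumann datum $F$ if $F$ is the flux of $\nabla u$; every such $u$ has a datum in $\cD^t$. Pull-back is defined by $\langle\Ga^*F,\phi\rangle=\langle F,\phi\circ\Ga^{-1}\rangle$. It is induced by $G\mapsto|\det D\Ga|(D\Ga)^{-1}G\circ\Ga$, so it is an isomorphism of the spaces $\cD^t$ when $\Ga\in\La^{\max\{t,1\}}$.

The rest of the section concerns the parameter. Let $J$ be a non-degenerate compact subinterval of $I$ and let $j\ge1$.

\begin{lemma}\label{interp}
Let $0<b\le1$ and $0<\theta<b/j$. If $w\in C^0(J,\La^b(K))\cap C^j(J,\La^{b-j\theta}(K))$, then $w\in C^i(J,\La^{b-i\theta}(K))$ for $0\le i\le j$.
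\end{lemma}

\begin{proof}
For $\varphi\in C^j(J)$ and $\eta$ in a bounded subset of $(0,\infty)$, the Landau--Kolmogorov inequality reads
$$
\sup|\varphi^{(i)}|\le C\bigl(\eta^{-i}\sup|\varphi|+\eta^{j-i}\sup|\varphi^{(j)}|\bigr).
$$
Apply it to $w^\la(x)$ with $\eta=1$, and to $w^\la(x)-w^\la(y)$ with $\eta=|x-y|^\theta$. We get
$$
\sup_\la\|\pd_\la^iw^\la\|_{\La^{b-i\theta}}\le C\sup_\la\bigl(\|w^\la\|_{\La^b}+\|\pd_\la^jw^\la\|_{\La^{b-j\theta}}\bigr).
$$
The same estimate for $w^{\la+\delta}-w^\la$ on $J\cap(J-\delta)$ shows that $\pd_\la^iw^\la$ is continuous in $\La^{b-i\theta}$. The lemma follows by integration in $\la$.
\end{proof}

Fix $\theta>0$. For a Banach space $Z$, let $S(Z)$ consist of the families $z_x^\la\in Z$, $x\in\Om$, $\la\in J$, which are $C^j$ in $\la$ and for which
$$
\la\mapsto\bigl(d(x)^{i\theta}\pd_\la^iz_x^\la\bigr)_{x\in\Om}
$$
is continuous into $\ell^\infty(\Om,Z)$ for $0\le i\le j$. Put
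$$
S^a_\kappa=\bigcap_{0\le i\le j}C^i(J,W^{a-i\theta}_\kappa).
$$
Then $w\in S^a_\kappa$ if and only if $d(x)^{-a}w^\la(x+d(x)\,\cdot\,)$ belongs to $S(\La^\kappa(\ov B_{1/2}))$; here too the radius may be replaced by $1/8$. By the Leibniz rule, bounded bilinear maps preserve the classes $S(Z)$.

\begin{lemma}\label{comp}
Let $\Psi$ be a bounded holomorphic map from a ball in $Z$ into a Banach space $Z'$. If $z\in S(Z)$ takes values in a smaller concentric ball, then $\Psi(z)\in S(Z')$.
\end{lemma}

\begin{proof}
By the Cauchy estimates, all derivatives of $\Psi$ are bounded and Lipschitz on the smaller ball. For $i\geq1$, the chain rule expresses $d^{i\theta}\pd_\la^i\Psi(z)$ as a finite sum of terms $D^k\Psi(z)[d^{i_1\theta}\pd_\la^{i_1}z,\dots,d^{i_k\theta}\pd_\la^{i_k}z]$ with $i_1+\dots+i_k=i$.
\end{proof}

\section{The two problems on a fixed domain}\label{sec3}

If $\Om$ is $t$-regular, we denote its solution operator by $P$. It is bounded from $\cD^t$ to $X^t$, by the open mapping theorem and the interior estimates.

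\begin{lemma}\label{barrier}
Let $0<t\le s<1$, and let $\Om$ be $s$-regular for the Dirichlet problem. Then $\Delta\colon W^t_{5/2}\to W^{t-2}_{1/2}$ is an isomorphism, and $\Om$ is $t$-regular.
\end{lemma}

\begin{proof}
For $a\in\pd\Om$ let $h_a=P(|\cdot-a|^s)$. The function $|x-a|^s$ is subharmonic, $h_a(a)=0$, and the $h_a$ are bounded in $\La^s(\ov\Om)$. Hence, for some $M\ge1$,
\begin{equation}\label{ha}
|x-a|^s\le h_a(x)\le M|x-a|^s,\qquad x\in\ov\Om.
\end{equation}
Put $b_a(x)=h_a(x)^{t/s}-\frac12|x-a|^t$. The first term is superharmonic, and $\Delta|x|^t=t(t+n-2)|x|^{t-2}$. Therefore
$$
\tfrac12|x-a|^t\le b_a(x)\le M|x-a|^t,\qquad \Delta b_a(x)\le-\tfrac12t^2|x-a|^{t-2}.
$$
By the maximum principle $|h_a-h_{a'}|\le|a-a'|^s$, so $b_a(x)$ is continuous on $\ov\Om\times\pd\Om$.

Let $w\in C^2(\Om)\cap C^0(\ov\Om)$ vanish on $\pd\Om$ and satisfy $|\Delta w|\le d^{\,t-2}$. We claim that
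\begin{equation}\label{apriori}
|w|\le LMd^{\,t},\qquad L=4t^{-2}(2M)^{2/t-1}.
\end{equation}
Suppose that $w(x)-Lb_a(x)$ has a positive maximum on $\ov\Om\times\pd\Om$, attained at $(x,a)$. Then $x\in\Om$, and $a$ minimizes $b_a(x)$. Comparing with a boundary point nearest to $x$, we get $\frac12|x-a|^t\le Md(x)^t$. Consequently
$$
0\ge\Delta w(x)-L\Delta b_a(x)\ge\Bigl(-1+\tfrac12Lt^2(2M)^{1-2/t}\Bigr)d(x)^{t-2}>0,
$$
a contradiction. Thus $w\le L\min_ab_a\le LMd^{\,t}$. The same applies to $-w$, which proves \eqref{apriori}.

Let $g\in W^{t-2}_{1/2}$. Take $\eta_k\in C_c^\infty(\Om)$ with $0\le\eta_k\le1$ and $\eta_k=1$ where $d>1/k$. Put $w_k=\Phi*(\eta_kg)-P\bigl(\Phi*(\eta_kg)|_{\pd\Om}\bigr)$. By \eqref{apriori}, $|w_k|\le C\|g\|d^{\,t}$. By the interior Schauder estimates, a subsequence converges to a solution of $\Delta w=g$ with $|w|\le C\|g\|d^{\,t}$. The same estimates on the balls $B(x,3d(x)/4)$ give $w\in W^t_{5/2}$. Injectivity is the maximum principle.

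Finally, if $f\in\La^t(\pd\Om)$, then $\Delta Ef\in W^{t-2}_{1/2}$ by \eqref{whit}. By \eqref{zero}, $Ef-\Delta^{-1}(\Delta Ef)$ is a solution in $\La^t(\ov\Om)$ with boundary values $f$.
\end{proof}

\begin{rem}
The proof uses only solvability for continuous data and \eqref{ha}. Both hold if, for some $s'>s$, the harmonic measure of $\pd\Om\setminus B(a,R)$ at $x$ is at most $C(|x-a|/R)^{s'}$ for all $a\in\pd\Om$ and $R>0$. This recovers a criterion of \cite{Ai}. One may take $s'=1$ for convex domains, and $s'=1/2$ for simply connected planar domains by Beurling's estimate.
\end{rem}

We now treat the two problems together. For the Dirichlet problem, \emph{test functions} are Lipschitz functions with compact support in $\Om$, and a function is \emph{normalized} if it vanishes on $\pd\Om$. For the Neumann problem, all elements of $\La^1(\ov\Om)$ are test functions, and a function is normalized if it vanishes at $x_0$.

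\begin{prop}\label{T}
Let $t>0$ be a non-integer and let $\Om$ be $t$-regular. For each $G\in Y^t$ there is a unique normalized $w=TG\in X^t$ such that
$$
\int_\Om(\nabla w-G)\cdot\nabla\phi\,dx=0\quad\text{for all test functions }\phi.
$$
The operator $T\colon Y^t\to X^t$ is bounded.
\end{prop}

\begin{proof}
The difference of two solutions is harmonic with zero datum, which gives uniqueness. For the Dirichlet problem with $t<1$, take $w=\Delta^{-1}\dv G$ from Lemma~\ref{barrier}.

In the other cases we first find $w_0\in X^t$ with $\Delta w_0=\dv G$ in $\Om$ and $\|w_0\|\le C\|G\|$. If $t>1$, extend $G$ to a compactly supported field of class $\La^{t-1}$ with comparable norm, and put $w_0=\dv(\Phi*G)$. For the Neumann problem with $t<1$, extend $G$ by zero and use the same formula. To estimate $w_0$ near $x\in\Om$, write $G=\chi G+(1-\chi)G$, where $\chi$ is a cutoff at scale $d(x)$, supported in $B(x,d(x)/2)$ and equal to $1$ on $B(x,d(x)/4)$. The first part is controlled by the rescaled Schauder estimate for Newtonian potentials. By \eqref{int}, the second part contributes at most $C_k\|G\|d(x)^{t-1-k}$ to $\nabla^{k+1}w_0$ on $B(x,d(x)/8)$. Hence $\nabla w_0\in Y^t$. After subtracting a constant, we get the bound in $X^t$ from \eqref{hl}.

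Now take $w=w_0-P(w_0|_{\pd\Om})$ for the Dirichlet problem. For the Neumann problem take $w=w_0-w_0(x_0)+PF$, where $F$ is the flux of the divergence-free field $G-\nabla w_0$.
\end{proof}

By uniqueness, the operators $P$ and $T$ for different exponents agree on their common domains.

\begin{prop}\label{smooth}
Let $\pd\Om\in C^r$, where $r>1$ is not an integer. Then $\Om$ is $t$-regular, for both problems, for all non-integers $t\in(0,r]$. If $1<t\le r$, the Neumann data in $\cD^t$ are the measures $g\,dS$ with $g\in\La^{t-1}(\pd\Om)$ and $\int g\,dS=0$, and the norms are equivalent.
\end{prop}

\begin{proof}
The assertion for the Dirichlet problem is contained in \cite{GH}. For $1<t\le r$, the classical Schauder theory \cite{Li,Mi} gives, for each $g$ as in the statement, a solution of the Neumann problem in $\La^t(\ov\Om)$, unique up to a constant. Conversely, the flux of a divergence-free $G\in\La^{t-1}$ is $G\cdot\nu\,dS$. It remains to treat the Neumann problem for $t<1$.

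Let $\Pi$ be the orthogonal projection of $L^2(\Om)^n$ onto gradients. If $H$ vanishes in $\Om\cap B(x,R)$, then $\Pi H$ is the gradient of a solution of the homogeneous Neumann problem there. For $x\in\Om$ and $R\le\operatorname{diam}\Om$, the local Schauder estimate \cite{Li} gives
\begin{equation}\label{loc}
|\Pi H(x)|\le CR^{-n/2}\|\Pi H\|_{L^2(\Om\cap B(x,R))}.
\end{equation}
In particular, if $H'$ is supported in $B(x,R)$, then $|\Pi H'|\le CR^{-n/2}\|H'\|_{L^2}$ outside $B(x,2R)$. Let $H$ vanish in $B(x,2R)$. Since $\Pi$ is self-adjoint, we get $\|\Pi H\|_{L^2(\Om\cap B(x,R))}\le CR^{-n/2}\|H\|_{L^1}$, and then $|\Pi H(x)|\le CR^{-n}\|H\|_{L^1}$ by \eqref{loc}. Summing over dyadic annuli yields
\begin{equation}\label{ker}
|\Pi H(x)|\le C\int_\Om|x-y|^{-n}|H(y)|\,dy,\qquad x\in\Om\setminus\operatorname{supp}H.
\end{equation}

Let $G$ be divergence-free with $|G|\le d^{\,t-1}$. Let $G_k$ equal $G$ where $d>1/k$ and zero elsewhere. Split $G_k$ into its parts inside and outside $B(x,d(x)/2)$. Use the $L^2$ bound of $\Pi$ for the first part, and \eqref{ker} and \eqref{int} for the second. We obtain
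$$
d(x)^{-n}\int_{B(x,d(x)/4)}|\Pi G_k|^2\,dy\le Cd(x)^{2t-2}.
$$
So a subsequence of $\Pi G_k$ converges weakly in $L^2_{\rm loc}$ to a gradient $\nabla u$ that obeys the same bound. A Whitney covering shows that $\int_{\{d<\eta\}}|\Pi G_k|\le C\int_{\{d<2\eta\}}d^{\,t-1}$, which tends to $0$ with $\eta$. We may therefore pass to the limit in $\int\Pi G_k\cdot\nabla\phi=\int G_k\cdot\nabla\phi$ for Lipschitz $\phi$. Thus $u$ is harmonic and $\nabla u$ has the same flux as $G$. By the mean value property $|\nabla u|\le Cd^{\,t-1}$, and $u\in\La^t(\ov\Om)$ by \eqref{hl}.

For uniqueness, let $\nabla u\in L^1$ have zero flux. Given $\psi\in C_c^\infty(\Om)$ with mean zero, let $\phi\in\La^r(\ov\Om)$ solve $\Delta\phi=\psi$, $\pd_\nu\phi=0$. Then $\int u\psi=-\int\nabla u\cdot\nabla\phi=0$. Hence $u$ is constant.
\end{proof}

\section{Change of variables}\label{sec4}

In this section $\Ga$ is close to the identity. To work with an exponent $t>1$, we assume that $\|\Ga-\id\|_{\La^t}<\e$ and put $\tG=\Ga$. To work with exponents $t<1$, we assume that $\|\Ga-\id\|_{\La^1}<\e$ and put
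\begin{equation}\label{tG}
\tG=\id+E\bigl((\Ga-\id)|_{\pd\Om}\bigr).
\end{equation}
In the latter case, \eqref{whit} and \eqref{zero} show that $D\tG-\Id$ is $O(\e)$ in each $W^0_\kappa$, and that $\Ga-\tG$ is $O(\e)$ in $W^1_1$.

For small $\e$ we have $\tG(\Om)=\Ga(\Om)$. Indeed, the maps $(1-c)\tG+c\Ga$, $0\le c\le1$, are embeddings that agree on $\pd\Om$. So for $x\in\Om$ the segment from $\tG(x)$ to $\Ga(x)$ does not meet $\Ga(\pd\Om)$, which is the boundary of both domains.

For an invertible matrix $N$ let $A(N)=(\det N)N^{-1}(N^{-1})^T$. Put
$$
Q=A(D\tG)-\Id.
$$

\begin{lemma}\label{eqn}
Let $t>0$ be a non-integer, let $\Om$ be $t$-regular, and let $\e$ be sufficiently small. Then $\Ga(\Om)$ is $t$-regular. If $u$ is the solution on $\Ga(\Om)$ with pulled-back datum $F\in\cD^t$, then $\tU=u\circ\tG$ is the unique solution in $X^t$ of
\begin{equation}\label{op}
\tU+T(Q\nabla\tU)=PF.
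\end{equation}
The map $\Ga\mapsto(\Id+TQ\nabla)^{-1}\in\cL(X^t)$ extends holomorphically to the complex $\e$-ball about the identity.
\end{lemma}

\begin{proof}
Consider the Banach algebra $W^0_{3/2}$ if $t<1$, and $\La^{t-1}(\ov\Om)$ if $t>1$. It acts on $Y^t$ by multiplication. The entries of $D\tG-\Id$ are $O(\e)$ in this algebra and depend linearly on $\Ga-\id$. So $Q$ is holomorphic in $\Ga$ and is $O(\e)$. The last assertion follows from the Neumann series.

Let $\Ga$ be real. Equation \eqref{op} says that $PF-\tU$ is normalized and that
$$
\int_\Om A(D\tG)\nabla\tU\cdot\nabla\phi\,dx=\int_\Om\nabla PF\cdot\nabla\phi\,dx
$$
for all test functions $\phi$. The right side is $0$ for the Dirichlet problem and $\langle F,\phi\rangle$ for the Neumann problem. With $u=\tU\circ\tG^{-1}$, the left side equals $\int_{\Ga(\Om)}\nabla u\cdot\nabla(\phi\circ\tG^{-1})$. Since $\tG=\Ga$ on $\pd\Om$, equation \eqref{op} holds if and only if $u$ solves the problem on $\Ga(\Om)$ with pulled-back datum $F$. This gives existence in $\La^t$. Conversely, if $u\in\La^t(\Ga(\ov\Om))$ is harmonic, then $u\circ\tG\in X^t$ by the interior estimates and the chain rule. This gives uniqueness.
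\end{proof}

For $t<1$ we must still pass from $\tU=u\circ\tG$ to $U=u\circ\Ga$. Composition with a rough map is not a smooth operation in general, but it is one on harmonic functions.

\begin{lemma}\label{green}
Let $0<\tau<1$. There are a ball about $(\id,\id)$ in $\La^\tau(\ov B_{1/8})^n\times C^2(\ov B_{1/2})^n$ and a bounded holomorphic map $\Psi$ from this ball into $\cL(C^2(\ov B_{1/2}),\La^\tau(\ov B_{1/8}))$ with the following property. If $(\gamma,\tg)$ is a real point of the ball and $v$ is harmonic near $\tg(\ov B_{1/2})$, then
$$
v\circ\gamma=\Psi(\gamma,\tg)(v\circ\tg)\quad\text{on }\ov B_{1/8}.
$$
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$. Define
$$
[\Psi(\gamma,\tg)p](\xi)=\int_{1/4<|\zeta|<1/2}\Phi\bigl(\gamma(\xi)-\tg(\zeta)\bigr)\,\dv\bigl(A(D\tg)\nabla(\chi p)\bigr)(\zeta)\,d\zeta.
$$
Here $|\xi-\zeta|\ge1/8$, and $\Phi(z)$ extends holomorphically to the set $\RE(z\cdot z)>0$ in $\mathbf C^n$. On a sufficiently small ball, the first factor is thus a bounded holomorphic function of $(\gamma,\tg)$ with values in the algebra $\La^\tau(\ov B_{1/8})$, uniformly in $\zeta$. The second factor is linear in $p,\nabla p,\nabla^2p$, with coefficients polynomial in $D\tg$, $D^2\tg$ and $1/\det D\tg$. Hence $\Psi$ is bounded and holomorphic.

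For real $(\gamma,\tg)$ we have $\gamma(\ov B_{1/8})\subset\tg(B_{1/4})$. Put $\hat v=(\chi\circ\tg^{-1})v$. Then $\hat v=v$ and $\Delta\hat v=0$ on $\tg(B_{1/4})$. The asserted identity is the formula $\hat v=\Phi*\Delta\hat v$, evaluated at $\gamma(\xi)$ and written in the variable $\zeta$.
\end{proof}

Let $\tG$ be given by \eqref{tG}. For $x\in\Om$ and $d=d(x)$, put
\begin{gather*}
\gamma_x(\xi)=\frac{\Ga(x+d\xi)-\tG(x)}d,\qquad \tg_x(\xi)=\frac{\tG(x+d\xi)-\tG(x)}d,\\
p_x(\xi)=\tU(x+d\xi)-\tU(x).
\end{gather*}
The pair $(\gamma_x,\tg_x)$ is within $C\e$ of $(\id,\id)$ in the space of Lemma~\ref{green}, uniformly in $x$. Applying that lemma to $v(y)=u(\tG(x)+dy)-\tU(x)$, we get for small $\e$
\begin{equation}\label{transfer}
(U-\tU)(x+d\,\cdot\,)=\Psi(\gamma_x,\tg_x)p_x-p_x\quad\text{on }\ov B_{1/8}.
\end{equation}

\section{Regularity of solutions of the equation with parameter}\label{sec5}

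In the next result $Q^\la$ is differentiable in $\la$ only in spaces of unbounded coefficients. Each derivative costs a factor $d^{-\theta}$, which we absorb by lowering the H\"older exponent by $\theta$.

\begin{prop}\label{diff}
Let $0<\tau<\beta\le1$, $j\ge1$, $\theta=(\beta-\tau)/j$ and $t_i=\beta-i\theta$. Let $Q\in S^0_{3/2}$ be a family of matrices. Assume, for $1\le i\le j$, that $\Om$ is $t_i$-regular, that $TQ^\la\nabla$ has norm at most $1/2$ on $X^{t_i}$, and that $H\in C^i(J,X^{t_i})$. If $\nabla w\in C^0(J,Y^\beta)$ and
\begin{equation}\label{wH}
w^\la+T(Q^\la\nabla w^\la)=H^\la,
\end{equation}
then $w\in C^i(J,X^{t_i})$ for $1\le i\le j$. In particular $\nabla w\in S^{\beta-1}_{3/2}$.
\end{prop}

\begin{proof}
Subscripts will denote derivatives in $\la$. By \eqref{wH}, $w^\la\in X^{t_1}$. Let $0\le m<j$, and suppose that the conclusion holds for $1\le i\le m$. Differentiating \eqref{wH} $m$ times, we obtain
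$$
w_m+T(Q\nabla w_m)=H_m-\sum_{l=1}^m\binom ml T(Q_l\nabla w_{m-l})=:H_*.
$$
For $1\le l\le m$ we have
\begin{align*}
Q_l&\in C^0(J,W^{-l\theta}_{3/2})\cap C^1(J,W^{-(l+1)\theta}_{3/2}),\\
\nabla w_{m-l}&\in C^0(J,Y^{t_{m-l}})\cap C^1(J,Y^{t_{m-l+1}}).
\end{align*}
By the product rule, $Q_l\nabla w_{m-l}\in C^1(J,Y^{t_{m+1}})$. Hence $H_*\in C^1(J,X^{t_{m+1}})$.

For $\mu\neq\la$ we have, in $X^{t_{m+1}}$,
$$
\frac{w_m^\mu-w_m^\la}{\mu-\la}=(\Id+TQ^\mu\nabla)^{-1}\Bigl\{\frac{H_*^\mu-H_*^\la}{\mu-\la}-T\Bigl(\frac{Q^\mu-Q^\la}{\mu-\la}\nabla w_m^\la\Bigr)\Bigr\}.
$$
The inverse operator is norm continuous in $\mu$, because $Q\in C^0(J,W^0_{3/2})$. The difference quotient of $Q$ converges in $W^{-\theta}_{3/2}$, and $\nabla w_m^\la\in Y^{t_m}$. So, as $\mu\to\la$, the right side converges in $X^{t_{m+1}}$ to
$$
(\Id+TQ^\la\nabla)^{-1}\bigl\{\pd_\la H_*^\la-T(Q_1^\la\nabla w_m^\la)\bigr\}.
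$$
This limit is continuous in $\la$ with values in $X^{t_{m+1}}$, which completes the induction.
\end{proof}

\section{Proofs of the main results}\label{sec6}

\begin{proof}[Proof of Theorem \ref{anal}]
Let $\Ga_0(\Om)$ be $s$-regular. Composition with $\Ga_0^{-1}$ is an isomorphism of all the spaces in the statement, so we may assume that $\Ga_0=\id$. Openness follows from Lemma~\ref{eqn}. So does analyticity when $s>1$, since then $P_\Ga=(\Id+TQ\nabla)^{-1}P$.

Let $s<1$. By Lemma~\ref{eqn}, the operator $F\mapsto\tU$ is analytic in $\Ga$ with values in $\cL(\cD^s,X^s)$. Use Lemma~\ref{green} with $\tau=s$. The map $\Ga\mapsto(\gamma_x,\tg_x)_{x\in\Om}$ is continuous and affine into $\ell^\infty(\Om,\La^s\times C^2)$. The map $\tU\mapsto(d(x)^{-s}p_x)_{x\in\Om}$ is bounded and linear from $X^s$ into $\ell^\infty(\Om,C^2)$. Since $\Psi$ is bounded and holomorphic, \eqref{transfer} shows that the operator
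$$
F\mapsto\bigl(d(x)^{-s}(U-\tU)(x+d(x)\,\cdot\,)\bigr)_{x\in\Om}\in\ell^\infty(\Om,\La^s(\ov B_{1/8}))
$$
is real analytic in $\Ga$. Its values lie in the closed subspace that corresponds to $W^s_s$. By \eqref{zero}, $F\mapsto U-\tU$ is real analytic in $\Ga$ with values in $\cL(\cD^s,\La^s(\ov\Om))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem~\ref{anal} gives $U\in\La^{s,0}$, so we may assume that $j\ge1$. If $\tau>1$ or $\tau=s$, then $\rho\ge\max\{\tau,1\}$, and Theorem~\ref{anal} with exponent $\tau$ gives $U\in\La^{\tau,j}$. There remains the case
$$
\tau<\beta:=\min\{s,1\}.
$$
Put $\theta=(\beta-\tau)/j$ and $t_i=\beta-i\theta$. By the definition of $\tau$ we have $\rho\ge1-j\theta\ge\tau$.

The assertion is local in $\la$. Fix $\la_0$. Replacing $\Om$ by $\Om^{\la_0}$, we may assume that $\Ga^{\la_0}=\id$. Take an interval $J$, a neighborhood of $\la_0$ in $I$, on which $\|\Ga^\la-\id\|_{\La^1}<\e$. Here $\e$ is chosen so small that section~\ref{sec4} applies with the exponents $t_1,\dots,t_j$, and with $s$ if $s<1$, and that the norm condition of Proposition~\ref{diff} holds. Define $\tG^\la$ by \eqref{tG}.

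\smallskip
{\bf Step 1. The coefficients and the data.} By Lemma~\ref{interp}, $\Ga\in C^i(J,\La^{1-i\theta})$ for $0\le i\le j$. Then \eqref{whit} and \eqref{zero} give
\begin{equation}\label{coef}
D\tG\in S^0_{3/2},\qquad \Ga-\tG\in S^1_\tau.
\end{equation}
By Lemma~\ref{comp}, $Q\in S^0_{3/2}$. The family $PF$ lies in $C^0(J,\La^\beta)\cap C^j(J,\La^\tau)$ and is harmonic. By Lemma~\ref{interp}, $PF\in C^i(J,X^{t_i})$ for $0\le i\le j$. Finally, $\tU^\la=u^\la\circ\tG^\la$ satisfies \eqref{op}, by Lemma~\ref{eqn} with $t=\tau$.

\smallskip
{\bf Step 2. Continuity of $\nabla\tU$ in $Y^\beta$.} If $s<1$, this follows from Lemma~\ref{eqn} with $t=s$. Let $s>1$, so that $\beta=1$. Since $\Ga$ and $U$ are in $\La^{s,0}$, the function $(\nabla u^\la)\circ\Ga^\la=((D\Ga^\la)^T)^{-1}\nabla U^\la$ is continuous on $\ov\Om\times J$. So $\nabla u^\la(y)$ is uniformly continuous on the compact set $\{(y,\la)\colon y\in\ov{\Om^\la},\ \la\in J\}$. Hence
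$$
\nabla\tU^\la=(D\tG^\la)^T(\nabla u^\la)\circ\tG^\la
$$
is continuous in $\la$ in the sup norm. It is bounded in $W^0_3$, by the interior estimates and \eqref{whit}. Interpolating on the balls $B(x,d(x)/2)$, we see that it is continuous in $Y^1$.

\smallskip
{\bf Step 3. Conclusion.} Proposition~\ref{diff} now yields $\tU\in C^j(J,\La^\tau)$ and $\nabla\tU\in S^{\beta-1}_{3/2}$. The latter implies that $d(x)^{-\beta}p_x\in S(C^2)$. By \eqref{coef}, $\tg_x\in S(C^2)$ and
$$
\gamma_x=\tg_x+d(x)^{-1}(\Ga-\tG)(x+d(x)\,\cdot\,)\in S(\La^\tau).
$$
Lemma~\ref{comp}, the Leibniz rule and \eqref{transfer} show that
$$
U-\tU\in S^\beta_\tau\subset C^j(J,W^\tau_\tau).
$$
By \eqref{zero}, $U\in C^j(J,\La^\tau(\ov\Om))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bg}]
Proposition~\ref{smooth} applies to $\Om$ and to each $\Om^\la$. For the Dirichlet problem in (i), take $s=\sigma=l+\alpha$ and $\rho=r$ in Theorem~\ref{main}. For the Neumann problem we have
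$$
F^\la=(g^\la\circ\Ga^\la)\,\omega^\la\,dS,\qquad \omega^\la=|\cof(D\Ga^\la)\nu|,\qquad\omega\in\La^{k+\alpha,j}(\pd\Om).
$$
So we may take $s=\sigma=\rho=k+1+\alpha$. The two normalizations differ by the constant $\int U^\la\omega^\la dS/\int\omega^\la dS$, which is $C^j$ in $\la$.

For (ii), we must show that $U\in\La^{l-i+\alpha,i}$ for each $i\le j$. If $i\le k$, this is (i) with $(k-i,l-i,i)$ in place of $(k,l,j)$. If $i=k+1$, then $l=k+1$, and we apply Theorem~\ref{main} with $s=k+1+\alpha$ and $\rho=\sigma=\alpha$.
\end{proof}

\begin{rem}
Corollary~\ref{bg}(i) also holds in the spaces $\mathcal B_*$ of \cite{BG}, where derivatives in $\la$ are bounded in the H\"older norm and continuous only in the norm of integer order. By interpolation, the hypotheses of (i) then hold for every smaller $\alpha$. This gives the existence and continuity of the derivatives. For $l=0$, the bounds come from the Leibniz rule for $P_{\Ga^\la}F^\la$ and Theorem~\ref{anal}. In the other cases one differentiates $\dv(A(D\Ga^\la)\nabla U^\la)=0$ and the boundary condition, and applies the Schauder estimates for fixed $\la$ inductively.
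\end{rem}

It follows from Theorem~\ref{main} that Riemann mappings are as regular as the embeddings.

\begin{cor}\label{riem}
Let $0<\rho\le r$ be non-integers with $r>1$. Let $\Om\subset\mathbf C$ be bounded and simply connected with $\pd\Om\in C^r$, and let $\Ga\in\La^{r,0}\cap\La^{\rho,j}$. Then there are Riemann mappings $R^\la$ from $\Om^\la$ onto the unit disc with $R\circ\Ga\in\La^{r,0}\cap\La^{\rho,j}$.
\end{cor}

\begin{proof}
Fix $a\in\Om$, and solve \eqref{dp} with $F^\la=-\log|\Ga^\la-\Ga^\la(a)|$. Theorem~\ref{main} with $s=r$ and $\sigma=\rho$ gives $U\in\La^{r,0}\cap\La^{\rho,j}$. Let $v^\la$ be the harmonic conjugate of $u^\la$ that vanishes at $\Ga^\la(x_0)$. By Stokes' theorem, its pulled-back Neumann datum is $\phi\mapsto\pm\int_{\pd\Om}F^\la d\phi$, with a sign independent of $\la$. Up to sign, this is the flux of the rotated gradient of the harmonic extension of $F^\la$ to $\Om$. So it belongs to $\cD^{r,0}\cap\cD^{\rho,j}$, and Theorem~\ref{main} gives $v\circ\Ga\in\La^{r,0}\cap\La^{\rho,j}$. Now take $R^\la(z)=(z-\Ga^\la(a))e^{u^\la(z)+iv^\la(z)}$.
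\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\psi\in C_c^\infty((-1,1))$ satisfy $0\le\psi\le1$ and $\psi=1$ near $0$. Put
$$
a_k(\la)=k^{-2}\la^j\psi(2^{k^2}\la),\qquad k\ge2.
$$
Then $|a_k|\le2^{-k^2}$ and $|a_k^{(i)}|\le Ck^{-2}$ for $i\le j$. Also $a_k^{(i)}(0)=0$ for $i<j$, and $a_k^{(j)}(0)=j!k^{-2}$. Write $z=x_1+ix_2=|z|e^{i\vartheta}$. Below, $c>0$ is a small constant. For the Neumann problem, we subtract from $u^\la$ its value at $x_0$.

(i) Suppose first that $\tau=\sigma$. Take $\Ga^\la=\id$ and
$$
u^\la=\sum a_k(\la)2^{-k\sigma}\RE z^{2^k}.
$$
Since $\|z^N\|_{\La^t(\ov\Om)}\le C_tN^t$, this harmonic family lies in $\La^{s,0}\cap\La^{\sigma,j}$. Hence its data lie in $\cD^{s,0}\cap\cD^{\sigma,j}$. On the circle $|z|=1$, the Fourier coefficient of order $2^k$ of $\pd_\la^ju^\la|_{\la=0}$ is comparable to $k^{-2}2^{-k\sigma}$. So this function is not in $\La^t$ for any $t>\sigma$.

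Otherwise $\tau=\rho+\beta-1$, where $\beta=\min\{s,1\}$. Take $\chi\in C_c^\infty((1,2))$ with $\chi(3/2)=1$, let $e_1$ be the first coordinate vector, and put
$$
\Ga^\la(x)=x+c\sum a_k(\la)2^{-k\rho}\chi\bigl(2^k(1-|x|)\bigr)e_1,\qquad u^\la=u=\RE(1-z)^\beta.
$$
The $\Ga^\la$ are embeddings of the required class and fix $\pd\Om$ pointwise. So $\Om^\la=\Om$, and $F^\la\in\cD^s$ is independent of $\la$. We have
$$
\pd_\la^jU^\la|_{\la=0}=c\,j!\sum k^{-2}2^{-k\rho}\chi\bigl(2^k(1-|x|)\bigr)\,\pd_{x_1}u.
$$
This function vanishes near $(1-2^{-k})e_1$, while at $(1-\frac32\cdot2^{-k})e_1$ its modulus is comparable to $k^{-2}2^{-k\tau}$. By Taylor's formula it is not in $\La^t$ for any $t>\tau$.

(ii) Here $\rho,s<1$. Let $\eta=\eta(|z|)$ be smooth, zero for $|z|\le1/2$ and equal to $1$ for $|z|=1$. Put
$$
F=\eta\sum_{k\geq2}2^{-ks}\cos(2^k\vartheta),\qquad
\varphi^\la(\vartheta)=\sum_{k\geq2} k\,a_k(\la)2^{-k\rho}\sin(2^k\vartheta),
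$$
and let $\Ga^\la$ replace $z$ by $ze^{ic\eta\varphi^\la}$, leaving the other coordinates fixed. For $0<t<1$, the $\La^t$ norm of a lacunary series $\sum b_k2^{-kt}e^{i2^k\vartheta}$ is at most $C\sup|b_k|$. Hence $F\in\La^s$, and the series for $\pd_\la^i\varphi^\la$, $i\le j$, converge in $\La^\rho$ uniformly in $\la$. The series for $\varphi^\la$ converges uniformly in every $\La^m$. So $\Ga$ is of the required class, and $\Om^\la=\Om$.

The Jacobian of $\Ga^\la$ on the sphere is $1+c\eta\,\pd_\vartheta\varphi^\la$. By the mean value property and orthogonality in $\vartheta$,
$$
U^\la(0)=\frac1{|\pd\Om|}\int_{\pd\Om}F\,(1+c\eta\,\pd_\vartheta\varphi^\la)\,dS=c'\la^j\sum_{k\geq2} k^{-1}2^{k(1-\rho-s)}\psi(2^{k^2}\la)
$$
with $c'>0$. Since $\rho+s\le1$, the last sum tends to infinity as $\la\to0^+$. Only terms with $k^2<\log_2(1/\la)$ occur, so the sum is $O(\la^{-1/2})$. Thus $U^\la(0)$ is $o(\la^{j-1})$ but not $O(\la^j)$. It therefore has no Taylor expansion of order $j$ at $\la=0$.
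\end{proof}

We finish with the endpoint $s=0$ of the Dirichlet problem. In \cite{BG}, $C^j$ dependence for continuous data was obtained from embeddings with $j+1+\alpha$ derivatives in the space variables. The next result shows that $\Ga\in\La^{1+\alpha,j}$ suffices.

\begin{prop}\label{cont}
Let $\pd\Om\in C^{1+\alpha}$ with $0<\alpha<1$. For the Dirichlet problem, $\Ga\mapsto P_\Ga$ is real analytic from the set of embeddings in $\La^{1+\alpha}(\ov\Om)$ into $\cL(C^0(\pd\Om),C^0(\ov\Om))$.
\end{prop}

\begin{proof}
Again we may work near the identity. For $x\in\ov\Om$ and $y\in\pd\Om$ with $x\neq y$, the pulled-back double layer kernel is
$$
k_\Ga(x,y)=\nabla\Phi\bigl(\Ga(y)-\Ga(x)\bigr)\cdot m(y),\qquad m=\cof(D\Ga)\nu\in\La^\alpha(\pd\Om).
$$
It is holomorphic in $\Ga$ on a small complex ball. On this ball,
$$
(\Ga(y)-\Ga(x))\cdot m(y)=\det D\Ga(y)\,(y-x)\cdot\nu(y)+O(|x-y|^{1+\alpha}).
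$$
Also $|(y-x)\cdot\nu(y)|\le C(d(x)+|x-y|^{1+\alpha})$. It follows that
\begin{gather*}
|k_\Ga(x,y)|\le C\bigl(d(x)+|x-y|^{1+\alpha}\bigr)|x-y|^{-n},\\
|k_\Ga(x,y)-k_\Ga(x',y)|\le C|x-x'|\,|x-y|^{\alpha-n},
\end{gather*}
the latter for $x,x'\in\pd\Om$ and $|x-y|\ge2|x-x'|$. Integration against $k_\Ga$ thus defines uniformly bounded operators $\mathcal W_\Ga\colon C^0(\pd\Om)\to L^\infty(\Om)$ and $\mathcal K_\Ga\colon C^0(\pd\Om)\to\La^\alpha(\pd\Om)$. They are holomorphic in $\Ga$ when evaluated at a fixed function and point, and hence, by the Cauchy formula, in operator norm.

For real $\Ga$, the jump relation gives $\mathcal W_\Ga F=P_\Ga(\frac12F+\mathcal K_\Ga F)$. That is,
$$
P_\Ga=2\mathcal W_\Ga-2P_\Ga\mathcal K_\Ga.
$$
On the right, $P_\Ga$ acts on $\La^\alpha(\pd\Om)$, where it is analytic by Theorem~\ref{anal} and Proposition~\ref{smooth}.
\end{proof}

\end{document}
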